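\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide,slashed}
\newcommand{\Md}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\avv}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}
\newcommand{\Qs}{\slashed{Q}}
\newcommand{\Ks}{\slashed{K}}
\newcommand{\ks}{\slashed{k}}
\newcommand{\ps}{\slashed{p}}
\newcommand{\xs}{\slashed{x}}
\allowdisplaybreaks

\title{Radiative corrections to $B$-meson decays into a proton and dark antibaryon from QCD light-cone sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The decay $B^+\to p\Psi$ into a proton and a dark antibaryon is a direct test of $B$-Mesogenesis. The light-cone sum rules for its form factors have so far been known only at order $\alpha_s^0$. We derive the $\mathcal O(\alpha_s)$ corrections to the twist-three and three-particle twist-four contributions. The result covers both form factors in both versions of the model, for general momentum transfer and arbitrary nucleon distribution amplitudes. If the $b$ quark couples directly to $\Psi$, the twist-three term vanishes at tree level and first appears at one loop, which explains the reported dominance of twist four. For the lowest conformal waves at $q^2=0$, the new terms increase the magnitude of the leading form factor by about $17\%$ in the $(d)$-model and $14\%$ in the $(b)$-model.
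\end{abstract}

\section{Introduction}

The Standard Model accounts neither for the baryon asymmetry of the universe nor for dark matter. In $B$-Mesogenesis \cite{EEN,AEE}, both originate from decays of $B$ mesons into a visible baryon and a dark antibaryon $\Psi$. The $B$ factories search for the simplest such mode, $B^+\to p\Psi$. Turning their limits into constraints on the model requires the $B\to p$ form factors of a three-quark operator.

Khodjamirian and Wald \cite{KW} obtained these form factors from light-cone sum rules (LCSRs) with the twist-three nucleon distribution amplitudes (DAs), and further channels were treated in \cite{EG}. Boushmelev and Wald \cite{BW} extended the operator product expansion (OPE) to twist six and found that twist four dominates in one version of the model. More recently, Biswas, Khodjamirian and Mohamed \cite{BKM} derived independent sum rules with $B$-meson DAs up to twist five. All of these sum rules are of order $\alpha_s^0$. There is also an estimate in the perturbative-QCD approach \cite{LXL}. Radiative corrections to related LCSRs are known for $B\to\pi$ \cite{KRWY,BBB,DKMMO} and for the electromagnetic nucleon form factors \cite{PP,ABO}. The latter work includes twist four, but has no massive quark. To our knowledge the corrections for $B\to p$ have not been calculated.

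Here we calculate them, including the twist-four terms, without which one of the two models would be left essentially uncorrected. The main result is given by Eqs.~\eqref{eq:AL}--\eqref{eq:Ltb}. The calculation can be done by hand because, for a suitable choice of complex quark momenta, all diagrams reduce to two-point integrals. We also recompute the tree-level terms through twist six and correct a relative sign in \cite{BW}. As in that work, DAs with an additional gluon or quark pair are neglected.

Section \ref{sec:op} fixes the operators and their renormalization, and section \ref{sec:sr} states the sum rules. Section \ref{sec:corr} contains the one-loop calculation and its checks. We estimate the size of the corrections in section \ref{sec:num} and conclude in section \ref{sec:concl}. Appendix \ref{app:DA} deals with the nucleon DAs and the tree-level terms, and appendix \ref{app:FF} lists explicit spectral densities.

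\section{Effective operators}\label{sec:op}

We use the Hamiltonian of \cite{KW,BW},
\begin{equation}
\mathcal H=-G_{(d)}\bar{\mathcal O}_{(d)}\Psi^c-G_{(b)}\bar{\mathcal O}_{(b)}\Psi^c+\text{h.c.},
\end{equation}
whose two terms define the $(d)$- and the $(b)$-model. Both operators are projections of $\mathcal O_{\alpha\beta\gamma}=\epsilon^{ijk}b^i_\alpha u^j_\beta d^k_\gamma$:
\begin{equation}
\mathcal O_{(d)\delta}=i(CP_R)_{\alpha\beta}(P_R)_{\delta\gamma}\mathcal O_{\alpha\beta\gamma},\qquad
\mathcal O_{(b)\delta}=-i(P_R)_{\delta\alpha}(CP_R)_{\beta\gamma}\mathcal O_{\alpha\beta\gamma},
\label{eq:ops}
\end{equation}
where $P_R=(1+\gamma_5)/2$ and $C=\gamma_2\gamma_0$. Since they are right-handed, each has only two form factors, to all orders in QCD:
\begin{equation}
\langle B^+(P+q)|\mathcal O|p(P)\rangle=F_R(q^2)\,u_{p,R}+\widetilde F_L(q^2)\,\frac{\slashed q}{m_p}\,u_{p,L}.
\end{equation}
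Up to a common phase, these are $F_{B\to p_R}$ and $\widetilde F_{B\to p_L}$ of \cite{BW}.

Beyond tree level a scheme has to be specified. We take that of Kr\"ankl and Manashov \cite{KM}, which is also used for the lattice DAs \cite{RQCD}. In $d=4-2\epsilon$ dimensions one keeps the spinor indices open, expands in antisymmetrized products of $\gamma$ matrices and subtracts the $\overline{\rm MS}$ poles of their coefficients. Projections and Fierz identities are applied afterwards, in four dimensions. At one loop we need only
\begin{equation}
E\equiv\gamma^\rho\gamma^\tau\otimes\gamma_\rho\gamma_\tau=\big(4+\gamma^{\rho\tau}\otimes\gamma_{\rho\tau}\big)-2\epsilon ,
\label{eq:E}
\end{equation}
so that subtracting the pole of $E/\epsilon$ leaves the constant $-2$. Throughout,
\begin{equation}
a=\frac{\alpha_s}{6\pi},\qquad m=\overline m_b(\mu).
\end{equation}
The operators \eqref{eq:ops} obey $\Md\mathcal O/\Md\ln\mu^2=3a\,\mathcal O$ \cite{KM}. The couplings $G_{(d)}$ and $G_{(b)}$ must be taken in the same scheme and at the same scale.

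\section{Derivation of the light-cone sum rules}\label{sec:sr}

With $Q=P+q$ and $j_B=im\,\bar b\gamma_5u$, the correlation function of \cite{KW} is
\begin{equation}
\Pi=i\int\Md^4x\,e^{iQ\cdot x}\langle0|T\{j_B(x),\mathcal O(0)\}|p(P)\rangle
=\Pi_R\,u_{p,R}+\widetilde\Pi_L\,\slashed q\,u_{p,L}.
\end{equation}
We isolate the $B$ pole in $Q^2$, describe the higher states by quark-hadron duality above a threshold $s_0^B$, and apply a Borel transformation. This gives
\begin{equation}
\begin{pmatrix}F_R(q^2)\\ \widetilde F_L(q^2)\end{pmatrix}
=\frac{1}{m_B^2f_B}\int_{\mathcal C}\frac{\Md Q^2}{2\pi i}\,e^{(m_B^2-Q^2)/M^2}
\begin{pmatrix}\Pi_R(Q^2,q^2)\\ m_p\widetilde\Pi_L(Q^2,q^2)\end{pmatrix}.
\label{eq:LCSR}
\end{equation}
The contour $\mathcal C$ starts at $s_0^B-i0$, passes to the left of $m^2$ and ends at $s_0^B+i0$. For $q^2<m^2$ the amplitudes below are analytic away from the cut $Q^2\ge m^2$, so they can be inserted into \eqref{eq:LCSR} as they stand. This form also includes the boundary terms at $s_0^B$ that arise from multiple poles. As usual, the OPE requires $q^2$ to lie well below $m^2$.

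\section{Correlation function}\label{sec:corr}

\subsection{Kinematics and tree level}

Label the $u$ quark at the $B$-meson current by 1, and the $u$ and $d$ quarks at the operator by 2 and 3. Quarks 2 and 3 are right-handed. Quark 1 can be left- or right-handed, and we speak of sector $L$ and sector $R$. Terms of order $m_p^2$ start at twist five, so in this section $P$ is replaced by a light-like vector $p$, with $\Delta\equiv2p\cdot Q=Q^2-q^2$.

Let $\tilde e$ and $e_+$ be the left- and right-handed spinors annihilated by $\ps$, and let $e_-=\Qs\tilde e$. These span the ``plus'' and ``minus'' field components of \cite{BFMS,BMR}. The twist-three operator is the component $\tilde e\otimes e_+\otimes e_+$. The twist-four operators have one $e_-$, in position 2 or 3 in sector $L$ and in any position in sector $R$. The remaining components of twist three or four have helicity $3/2$ and do not couple to the proton. By the equations of motion, operators with a transverse derivative reduce to those listed, up to total transverse derivatives and terms with a gluon field.

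The coefficient functions therefore follow from the amplitude for three on-shell quarks with momenta $p_i=\alpha_ip+\kappa_i$, expanded to first order in the transverse vectors $\kappa_i$. Here $\sum\alpha_i=1$ and $\sum\kappa_i=0$. We take all $\kappa_i$ proportional to one complex null vector, chosen such that $\ps_i\tilde e=0$. Then
\begin{equation}
p_i\cdot p_j=0,\qquad 2p_i\cdot Q=\alpha_i\Delta .
\label{eq:kin}
\end{equation}
The right-handed spinors are $\chi_i=e_++c_ie_-$ with $c_i\propto\kappa_i/\alpha_i$, while $\chi_1=\tilde e$ in sector $L$. The coefficient of $c_i$ in the amplitude is the coefficient function of the operator with $e_-$ in position $i$. Let $[w,w']$ denote $w^TCP_Rw'$, normalized to $[e_+,e_-]=1$. For right-handed $\chi_i$, $\chi_j$ and $w$,
\begin{equation}
[\chi_i,\chi_j]=c_j-c_i\equiv c_{ji},\qquad
\ps_iw=\alpha_i\Delta\,[\chi_i,w]\,\tilde e,\qquad
\ps_i\Qs\chi_j=\alpha_i\Delta\,\chi_i .
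\label{eq:rules}
\end{equation}

Define
\begin{equation}
s(\beta)=(1-\beta)Q^2+\beta q^2,\qquad D=m^2-s,\qquad s_1=s(\alpha_1),\qquad D_1=m^2-s_1 .
\end{equation}
The $b$ quark carries the momentum $k=p_1-Q$, with $k^2=s_1$. The tree amplitude with open indices is
\begin{equation}
T_0=\frac{\zeta\otimes\chi_2\otimes\chi_3}{D_1},\qquad \zeta=(\ks+m)\gamma_5\chi_1=\Gamma\chi_1,\qquad\Gamma=(m-\Qs)\gamma_5 .
\end{equation}
The chiral components of $\zeta$ are $(\zeta_R,\zeta_L)=(e_-,-m\tilde e)$ in sector $L$ and $(m\chi_1,-\Qs\chi_1)$ in sector $R$. By \eqref{eq:ops}, a term $w_1\otimes w_2\otimes w_3$ of the amplitude, with $w_i$ right-handed, contributes
\begin{equation}
-m\,[w_1,w_2]\,w_3\quad\text{to }\Pi^{(d)},\qquad m\,[w_2,w_3]\,w_1\quad\text{to }\Pi^{(b)} .
\label{eq:proj}
\end{equation}

To pass to the proton, one integrates with $\mathcal D\alpha=\Md\alpha_1\Md\alpha_2\Md\alpha_3\,\delta(1-\sum\alpha_i)$ and substitutes
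\begin{align}
L:&\quad e_+\to\Delta\,\phi\,u_{p,R}-m_p\,\phi\,\slashed q\,u_{p,L},\qquad c_je_-\to m_p\,\phi_j\,\slashed q\,u_{p,L},\nonumber\\
R:&\quad c_ie_+\to m_p\,\xi_i\,u_{p,R}.
\label{eq:dict}
\end{align}
The first rule is $\Delta\phi$ times the plus component of $u_{p,R}$, rewritten with the Dirac equation. Appendix \ref{app:DA} shows that, in terms of the standard DAs \cite{BFMS},
\begin{gather}
4\phi=V_1+A_1,\qquad4\phi_2=V_3-A_3,\qquad4\phi_3=V_2+A_2,\nonumber\\
2(\xi_1-\xi_2)=S_1+P_1,\qquad4(\xi_3-\xi_2)=S_1+P_1-2T_2-T_3+T_7 .
\label{eq:DAs}
\end{gather}

\subsection{One-loop diagrams}

We work in Feynman gauge with anticommuting $\gamma_5$. A gluon exchanged between two of the three colour-antisymmetric lines gives
\begin{equation}
-a\int_l\frac{S\gamma^\mu\otimes S\gamma_\mu}{l^2},\qquad S(k)=\frac{\ks+m}{k^2-m^2},\qquad\int_l=(\mu^2e^{\gamma_E})^\epsilon\int\frac{\Md^dl}{i\pi^{d/2}},
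\end{equation}
with $m=0$ on light lines. For the $b$-quark self-energy and the current vertex, $-a$ is replaced by $2a$. The exchange between quarks 2 and 3, the light-quark self-energies and the loop corrections to the light-ray operators are scaleless. The coefficient function is thus the sum of the remaining six diagrams with the poles subtracted.

By \eqref{eq:kin}, the massless denominators of each diagram combine into a single one without a mass term. The Feynman parameters produce the averages
\begin{gather}
\av{f}_0=\int_0^1\Md y\,f(\bar y\alpha_1),\qquad\av{f}_j=\int_0^1\Md z\,f(\alpha_1+z\alpha_j),\nonumber\\
\avv{f}_j=\int_0^1\Md y\int_0^{\bar y}\Md z\,f(\bar y\alpha_1+z\alpha_j),
\end{gather}
where $j=2,3$, $\bar y=1-y$, $\bar z=1-z$, and the argument of $f$ is the variable $\beta$ in $s(\beta)$. What remains are the integrals
\begin{equation}
I_n[\,\cdot\,]=\int_l\frac{(\,\cdot\,)}{(l^2)^n\,[(l+K)^2-m^2]},\qquad K^2=s .
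\end{equation}
With $L=\ln(\mu^2/m^2)$ and $\ell=\ln(D/m^2)$, introduce
\begin{gather}
h_n=\int_0^1\frac{w^n\,\Md w}{m^2-ws},\qquad h_0=-\frac{\ell}{s},\qquad s\,h_n=m^2h_{n-1}-\frac1n,\nonumber\\
J=\frac{L-2\ell}{D}+h_0,\qquad H=J+h_1,\qquad U=L+3-D(h_0+h_1),\\
v=U+s\,h_2=L+\tfrac32-\ell,\qquad\sigma=3L+4-D(3h_0-h_1).\nonumber
\end{gather}
One more Feynman parameter gives
\begin{gather}
I_1[1]=L+2-Dh_0,\qquad I_1[l^\rho+K^\rho]=\tfrac12K^\rho U,\qquad I_2[1]=J,\qquad I_2[l^\rho]=K^\rho h_1,\nonumber\\
I_2[l^\rho l^\tau]=\tfrac14g^{\rho\tau}U-K^\rho K^\tau(h_1-h_2),\\
I_3[l^\rho]=\tfrac12K^\rho J',\qquad I_3[l^\rho l^\tau]=\tfrac14g^{\rho\tau}H+\tfrac12K^\rho K^\tau h_1' .\nonumber
\end{gather}
A prime denotes $\Md/\Md s$, and the poles are restored by $L\to L+1/\epsilon$.

After subtraction we use the Fierz identity $\gamma^\mu w\otimes\gamma_\mu w'=2\,w'\otimes w$ for spinors of opposite chirality. For any vector $r$ it implies
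\begin{equation}
\gamma^\mu w\otimes\slashed r\gamma_\mu w'=
\begin{cases}
2\,(\slashed r\otimes1)\,w\wedge w'&w,w'\text{ right-handed},\\
2\,w'\otimes\slashed rw&w\text{ left-handed},\ w'\text{ right-handed},
\end{cases}
\label{eq:fierz}
\end{equation}
where $w\wedge w'=w\otimes w'-w'\otimes w$. In these two cases $E\,w\otimes w'$ equals $8\,w\wedge w'$ and $4\,w\otimes w'$, respectively.

\paragraph{Self-energy and current vertex.}
The self-energy, evaluated at $s_1$, is
\begin{equation}
\Sigma=2a\,\big[m\sigma-(\ks-m)(U-1)\big].
\end{equation}
For the vertex, let $k_1=p_1+l$ be the momentum of quark 1 inside the loop. The numerator simplifies through
\begin{equation}
(\ks+\slashed l+m)\gamma_5\ks_1=\Gamma\ks_1-\gamma_5k_1^2 .
\label{eq:ward}
\end{equation}
Using also $\ps_1\Gamma\chi_1=-\alpha_1\Delta\gamma_5\chi_1$, the correction to $\gamma_5\chi_1$ becomes
\begin{equation}
2a\Big[4I_1[1](s_1)-2-2\alpha_1\Delta\av{\bar yH}_0+(4Q^2+2m\Qs)\av{h_1}_0\Big]\gamma_5\chi_1 .
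\label{eq:cv}
\end{equation}
We attach the $b$ propagators and use
\[
(\ks+m)^2=2m(\ks+m)-D_1,\qquad(\ks+m)\Qs\gamma_5\chi_1=-m\zeta+D_1\gamma_5\chi_1,
\]
together with $4I_1[1]-1-U=\sigma$. The two diagrams then add up to $2aA_{L,R}\,\zeta_R\otimes\chi_2\otimes\chi_3$, with $A_{L,R}$ given in \eqref{eq:AL} and \eqref{eq:AR} below.

\paragraph{Operator vertex.}
For the exchange between the $b$ quark and quark $j$ we have $K=k+zp_j$. Omitting the spinor of the third quark,
\begin{align}
T_{bj}=-\frac{a}{D_1}\Big\langle&\,2\bar z\big[(\ks+m)J+\ks h_1\big]\ps_j\zeta\otimes\chi_j
-(mh_1+h_2\Ks)\gamma^\mu\zeta\otimes\Ks\gamma_\mu\chi_j\nonumber\\
&-\tfrac14U\,E\,\zeta\otimes\chi_j\Big\rangle_j .
\end{align}
In the first term, $(\ks+m)\ps_j\zeta=-\alpha_j\Delta\zeta+D_1\ps_j\gamma_5\chi_1$, and the second piece has no right-handed component. Equations \eqref{eq:E}, \eqref{eq:rules} and \eqref{eq:fierz} give
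\begin{align}
T_{bj}=\frac{a}{D_1}\Big\langle&\big(2\bar z\alpha_j\Delta J-\tfrac12\big)\zeta_R\otimes\chi_j
+2\bar z\alpha_j\Delta h_1[\chi_j,\zeta_R]\,e_-\otimes\chi_j\nonumber\\
&+2mh_1\,\chi_j\otimes\Ks\zeta_L+2v\,\zeta_R\wedge\chi_j\Big\rangle_j .
\label{eq:Tbj}
\end{align}
Here $\Ks\zeta_L=me_-$ in sector $L$, and $\Ks\zeta_L=s\chi_1-z\alpha_j\Delta c_{j1}e_-$ in sector $R$.

\paragraph{Box.}
For the exchange between quarks 1 and $j$, the identity \eqref{eq:ward} splits the diagram as $T_{1j}=a[(\Gamma\otimes1)\mathcal X-\mathcal Y]$. The second term is a triangle with $K=k+zp_j$,
\begin{equation}
\mathcal Y=\av{2\bar zJ\,\gamma_5\ps_j\chi_1\otimes\chi_j-h_1\,\gamma_5\gamma^\mu\chi_1\otimes\Ks\gamma_\mu\chi_j}_j .
\end{equation}
Its right-handed part is $2\av{h_1}_j\,\chi_j\otimes e_-$ in sector $L$ and zero in sector $R$.

In $\mathcal X$, the numerator after the shift of $l$ is $(\slashed r_1+\slashed l)\gamma^\mu\chi_1\otimes(\slashed r_j-\slashed l)\gamma_\mu\chi_j$, where
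\[
r_1=\bar yp_1+zp_j,\qquad r_j=yp_1+\bar zp_j,\qquad K=r_1-Q .
\]
By the Dirac equation, $\slashed r\gamma^\mu\chi_1\otimes\slashed r'\gamma_\mu\chi_j=\mathcal O(\kappa^2)$ for any two linear combinations $r,r'$ of $p_1$ and $p_j$. Hence the term without $l$ drops out, and $K$ may be replaced by $-Q$ in the terms linear in $l$:
\begin{equation}
\mathcal X=-\avv{\tfrac12HE+h_1'\,\Ks\gamma^\mu\otimes\Ks\gamma_\mu
+J'\big(\Qs\gamma^\mu\otimes\slashed r_j\gamma_\mu-\slashed r_1\gamma^\mu\otimes\Qs\gamma_\mu\big)}_j\chi_1\otimes\chi_j .
\end{equation}
By \eqref{eq:E}, the subtraction of the first term leaves an additional $\avv{1/D}_j\,\chi_1\otimes\chi_j$.

In sector $L$ we apply \eqref{eq:fierz} and $\slashed r_1\chi_j=\bar y\alpha_1\Delta c_{j1}\tilde e$, with the result
\begin{align}
T_{1j}=a\Big\{&\avv{D^{-1}-2H}_je_-\otimes\chi_j-2\big(Q^2\avv{h_1'}_j+\av{h_1}_j\big)\chi_j\otimes e_-\nonumber\\
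&+2\alpha_1\Delta c_{j1}\avv{\bar yH'}_j\,e_-\otimes e_-\Big\}.
\label{eq:boxL}
\end{align}

In sector $R$, \eqref{eq:fierz} produces $\chi_1\wedge\chi_j=c_{j1}\,e_+\wedge e_-$, which is already of first order in $\kappa$. We may therefore set $r_1=\beta p$ and $r_j=\beta_jp$, with $\beta_j=\alpha_1+\alpha_j-\beta$. Using $sh_1'=D^{-1}-2h_1$ and $\Delta J'=-\partial_\beta J$, we find
\begin{align}
\mathcal X=\big\langle\!\big\langle&\,D^{-1}(2\chi_j\otimes\chi_1-\chi_1\otimes\chi_j)
-2c_{j1}(2J+\beta\,\partial_\beta J)\,e_+\otimes e_-\nonumber\\
&+2c_{j1}(2J-\beta_j\partial_\beta J)\,e_-\otimes e_+\big\rangle\!\big\rangle_j .
\end{align}
As an integral over $\beta$, the average $\avv{\cdot}_j$ has the weight $\beta/[\alpha_1(\alpha_1+\alpha_j)]$ for $\beta<\alpha_1$ and $\beta_j/[\alpha_j(\alpha_1+\alpha_j)]$ for $\beta>\alpha_1$. Integration by parts then gives
\begin{align}
T_{1j}=am\Big\{&\avv{D^{-1}}_j(2\chi_j\otimes\chi_1-\chi_1\otimes\chi_j)\nonumber\\
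&+2c_{j1}\big(\av{J}_0\,e_-\otimes e_+-\av{J}_j\,e_+\otimes e_-\big)\Big\}.
\label{eq:boxR}
\end{align}

\subsection{Result}

We add \eqref{eq:Tbj} to \eqref{eq:boxL} or \eqref{eq:boxR}, using $\chi_j\otimes\chi_1=\chi_1\otimes\chi_j-c_{j1}e_+\wedge e_-$ in sector $R$. The full amplitudes are
\begin{align}
L:\quad T&=Z_L\,e_-\otimes\chi_2\otimes\chi_3+a\sum_{j=2,3}\big(R_j\,\chi_j\otimes e_-+\alpha_1c_{j1}W_j\,e_-\otimes e_-\big)_{bj},\nonumber\\
R:\quad\frac Tm&=Z_R\,\chi_1\otimes\chi_2\otimes\chi_3+a\sum_{j=2,3}c_{j1}\big(X_j\,e_-\otimes e_+-Y_j\,e_+\otimes e_-\big)_{bj}.
\end{align}
The subscript $bj$ indicates the two slots occupied, and the third slot carries its external spinor. The kernels are
\begin{align}
A_L&=\frac1{D_1}\Big[\sigma(s_1)\Big(1-\frac{2m^2}{D_1}\Big)-2\alpha_1\Delta\av{\bar yH}_0+(4Q^2-2m^2)\av{h_1}_0\Big],\label{eq:AL}\\
A_R&=A_L+\frac{\sigma(s_1)}{D_1}+2\av{h_1}_0,\label{eq:AR}\\
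B_j&=\frac1{D_1}\av{2\bar z\alpha_j\Delta H+2v-\tfrac12}_j+\avv{D^{-1}-2H}_j,\\
R_j&=\frac2{D_1}\av{s_1h_1-v}_j-2Q^2\avv{h_1'}_j,\qquad W_j=2\Delta\avv{\bar yH'}_j,\\
N_j&=\frac1{D_1}\av{2\bar z\alpha_j\Delta J+2sh_1-\tfrac12}_j+\avv{D^{-1}}_j,\\
X_j&=\frac2{D_1}\av{s(\alpha_1+\alpha_j)\,h_1-v}_j+2\av{J}_0+2\avv{D^{-1}}_j,\\
Y_j&=\frac2{D_1}\av{s_1h_1-v}_j+2\av{J}_j+2\avv{D^{-1}}_j,\\
Z_L&=\frac1{D_1}+a(2A_L+B_2+B_3),\qquad Z_R=\frac1{D_1}+a(2A_R+N_2+N_3).
\end{align}
In $X_j$, the factor $s(\alpha_1+\alpha_j)$ is the function $s(\beta)$ at $\beta=\alpha_1+\alpha_j$.

Finally we apply \eqref{eq:proj} and \eqref{eq:dict}. With $\xi_{ij}=\xi_i-\xi_j$ and $\hat\phi_j=\alpha_1\phi_j+\alpha_2\phi_2+\alpha_3\phi_3$, the invariant amplitudes through twist four and $\mathcal O(\alpha_s)$ are
\begin{align}
\Pi_R^{(d)}&=m\int\mathcal D\alpha\,\Big\{\Delta\,\phi\,(Z_L-aR_2)\nonumber\\
&\hspace{2.6cm}+mm_p\big[\xi_{12}\,(Z_R-aX_2-aY_2)-a\,\xi_{13}X_3\big]\Big\},\label{eq:Rd}\\
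\Pi_R^{(b)}&=m\int\mathcal D\alpha\,\Big\{a\Delta\,\phi\,(R_3-R_2)+mm_p\big[\xi_{32}Z_R+a\,\xi_{21}Y_2-a\,\xi_{31}Y_3\big]\Big\},\label{eq:Rb}\\
\widetilde\Pi_L^{(d)}&=mm_p\int\mathcal D\alpha\,\Big\{(\phi_3-\phi)(Z_L-aR_2)+a(\phi_3-\phi_2)R_3+a\hat\phi_3W_3\Big\},\label{eq:Ltd}\\
\widetilde\Pi_L^{(b)}&=mm_p\int\mathcal D\alpha\,\Big\{(\phi_3-\phi_2)Z_L+a(\phi_3-\phi)R_3-a(\phi_2-\phi)R_2\nonumber\\
&\hspace{3.1cm}+a\hat\phi_3W_3-a\hat\phi_2W_2\Big\}.\label{eq:Ltb}
\end{align}
Together with \eqref{eq:LCSR}, these are the next-to-leading-order sum rules. To reach twist six, one replaces their $\mathcal O(a^0)$ terms by the tree-level expressions of appendix \ref{app:DA}.

Equation \eqref{eq:Rb} has no twist-three term at tree level. The reason is that the local scalar diquark in $\mathcal O_{(b)}$ cannot be built from two plus components, since $[e_+,e_+]=0$. The $T_1$ term found in \cite{KW} cancels against the $T_1$ parts of the structures $\mathcal T_2$ and $\mathcal T_4$, which are counted as twist four in \cite{BW}; see \eqref{eq:T1}. The dominance of twist four in this model is therefore a selection rule, and does not by itself signal a slowly converging OPE. A genuine twist-three term appears at one loop. It is independent of $L$ and probes only the part of $\phi$ that is odd under $\alpha_2\leftrightarrow\alpha_3$.

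\subsection{Checks}

\paragraph{Scale dependence.}
The terms containing $\sigma(s_1)$ compensate the running of $m$, in $m/D_1$ for sector $L$ and in $m^2/D_1$ for sector $R$. To display the other logarithms, write $f(\beta)=1/D$, $f_1=f(\alpha_1)$, $\delta_0=\av{(\bar y/y)(f-f_1)}_0$ and $\delta_j=\av{(\bar z/z)(f-f_1)}_j$. The coefficients of $L$ are
\begin{gather}
A_{L,R}:\ -2\delta_0,\qquad B_j:\ 2f_1-2\delta_j-2\avv{f}_j,\qquad R_j:\ -2f_1,\qquad W_j:\ -2\avv{\bar y\,\partial_\beta f}_j,\nonumber\\
N_j:\ -2\delta_j,\qquad X_j:\ 2\av{f}_0-2f_1,\qquad Y_j:\ 2\av{f}_j-2f_1 .
\end{gather}
The condition $\Md\Pi/\Md\ln\mu^2=3a\Pi$ then predicts the running of the DA moments. Taking $f=1$ and $f=\beta$, we obtain the following multiplicatively renormalized moments:
\begin{center}
\begin{tabular}{|c||c|c|}\hline
integrand&proportional to&$a^{-1}\,\Md\ln(\text{moment})/\Md\ln\mu^2$\\\hline\hline
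$\phi$&$f_N$&$-1$\\
$(1-3\alpha_1)\phi$&$f_N\varphi_{11}$&$-5$\\
$\phi_3-\phi_2$ and $\xi_{32}$&$\lambda_1$ and $\lambda_2$&$+3$\\
$(\alpha_1-\frac25)(\phi_3-\phi_2)$&$\lambda_1\eta_{10}$&$-\frac13$\\
$(\alpha_1-\frac25)\,\xi_{32}$&$\lambda_2\xi_{10}$&$-2$\\[1mm]\hline
\end{tabular}
\end{center}
The last line uses $\int\mathcal D\alpha\,(\alpha_1\xi_{32}+\alpha_2\xi_{13}+\alpha_3\xi_{21})=0$, which holds because quarks 1 and 2 are identical. All entries agree with the known anomalous dimensions \cite{BMR,KM}. They also agree with table 3 of \cite{BW}, except that the entries for $\lambda_{1,2}$ there should have the opposite sign.

\paragraph{Crossing.}
Contract the $b$ and $j$ slots to a scalar, so that the operator vertex acts like a second spin-zero current. In \eqref{eq:Tbj} the constant $-\frac12$ must then be replaced by $-4$, since $E\to d^2$ for a bilinear. The result should coincide with the contribution of \eqref{eq:cv} after $2a\to a$, $Q^2\to s(\alpha_1+\alpha_j)$, $\bar y\alpha_1\to-\bar z\alpha_j$ and $\av{\cdot}_0\to\av{\cdot}_j$. In both sectors the difference is proportional to
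\begin{equation}
D_1h_0(s_1)-1-\av{\ell+s(\alpha_1+\alpha_j)h_1}_j ,
\end{equation}
which vanishes because $(Dh_0)'=-h_1$ and $Dh_0-sh_1-1=\ell$.

For $\alpha_1+\alpha_j=1$, the same contraction of \eqref{eq:boxL} and \eqref{eq:boxR} is proportional to
\[
\avv{D^{-1}-2H}_j+\frac2\Delta\big(Q^2\av{h_1}_0-q^2\av{h_1}_j\big)
\qquad\text{and}\qquad
3\avv{D^{-1}}_j+2\av{J}_0+2\av{J}_j ,
\]
respectively. Both are invariant under $(Q^2,\alpha_1)\leftrightarrow(q^2,\alpha_j)$, as required. These two checks test the non-logarithmic terms.

\section{Numerical analysis}\label{sec:num}

We estimate the size of the corrections to the leading form factor $F_R$ at $q^2=0$, where the spectral densities can be given in closed form. The central inputs of \cite{BW} are
\[
\mu=3\text{ GeV},\quad m=4.47\text{ GeV},\quad M^2=16\text{ GeV}^2,\quad s_0^B=39\text{ GeV}^2,\quad f_B=190\text{ MeV}.
\]
We evolve the lattice parameters \cite{RQCD} at one loop with four flavours, from $\alpha_s(2\text{ GeV})=0.30$ to $\alpha_s(3\text{ GeV})=0.25$. This gives $\varphi_{10}=0.173$, $\varphi_{11}=0.111$ and
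\[
(f_N,\lambda_1,\lambda_2)=(3.49,\,-46.9,\,97.6)\times10^{-3}\text{ GeV}^2 .
\]
The twist-four shape parameters $\eta_{10}$, $\eta_{11}$ and $\xi_{10}$ are set to zero. The DAs needed are then
\begin{gather}
\phi=30f_N\alpha_1\alpha_2\alpha_3\big[1+21\varphi_{10}(\alpha_2-\alpha_3)+7\varphi_{11}(1-3\alpha_1)\big],\nonumber\\
(\xi_1,\xi_2,\xi_3)=\lambda_2\,(\alpha_2\alpha_3,\ \alpha_1\alpha_3,\ -2\alpha_1\alpha_2).
\label{eq:model}
\end{gather}
Of the higher twists we keep the tree-level twist-five term proportional to $\lambda_1$, which is enhanced by the large ratio $|\lambda_1|/f_N$. Corrections of relative order $m_p^2/m^2$ to the retained terms are omitted.

\subsection{Form factors}

With $t=1-\alpha$, each term contributes
\begin{equation}
\frac{\mathcal N}{m_B^2f_B}\,(\mathcal I_0+2a\,\mathcal I_1),\qquad
\mathcal I_i=\int_0^{1-m^2/s_0^B}\frac{\Md\alpha}{t^{\,1+\nu}}\,e^{(m_B^2-m^2/t)/M^2}\rho_i(\alpha)
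\label{eq:num}
\end{equation}
to $F_R(0)$. Here $\nu=1$ for twist three and $\nu=0$ otherwise, and the densities $\rho_i$ are listed in appendix \ref{app:FF}. We evaluated these integrals by hand, using the five-point Gauss rule in $\sqrt\alpha$ and treating the endpoint logarithms of row 5 analytically. The results are shown in table \ref{tab}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c||r|r||r|r||r|r|}\hline
&&&&&\multicolumn{2}{c||}{$F_R^{(d)}(0)$}&\multicolumn{2}{c|}{$F_R^{(b)}(0)$}\\
row&twist&$\mathcal N$&$\mathcal I_0$&$\mathcal I_1$&tree&$\mathcal O(\alpha_s)$&tree&$\mathcal O(\alpha_s)$\\\hline\hline
1&3&$m^3f_N/4$&$1.509$&$13.6$&$22.2$&$5.3$&&\\
2&3&$7m^3f_N\varphi_{11}/4$&$0.289$&$1.9$&$3.3$&$0.6$&&\\
3&3&$m^3f_N\varphi_{10}/4$&$0$&$-3.4$&$0$&$-0.1$&$0$&$-0.2$\\
4&4&$-m^2m_p\lambda_2/8$&$0.906$&$6.0$&&&$-39.1$&$-6.9$\\
5&4&$m^2m_p\lambda_2/6$&$0.121$&$-0.9$&$7.0$&$-1.4$&&\\
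6&5&$mm_p^2\lambda_1$&$0.347$&--&$-6.1$&--&$-12.1$&--\\\hline
\multicolumn{5}{|c||}{sum}&$26.4$&$4.4$&$-51.2$&$-7.1$\\\hline
\end{tabular}
\caption{Contributions to the form factors in units of $10^{-3}\text{ GeV}^2$. In rows 3 and 6, $\mathcal N$ refers to the $(b)$-model and is halved for the $(d)$-model. A dash marks a term that has not been calculated.}
\label{tab}
\end{table}

The tree-level twist-three sum in the $(d)$-model reproduces the value $0.026\text{ GeV}^2$ of \cite{KW}. It receives a correction of $+23\%$, which is partly compensated by a correction of $-20\%$ to twist four. A similar compensation occurs in $B\to\pi$ \cite{DKMMO}. In the $(b)$-model the twist-four term grows by $18\%$, while the new twist-three term is below $1\%$ of the total. Altogether,
\begin{equation}
F_R^{(d)}(0)\simeq0.031\text{ GeV}^2,\qquad F_R^{(b)}(0)\simeq-0.058\text{ GeV}^2 .
\label{eq:F0}
\end{equation}

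These central values lie within the ranges $0.022\pm0.013\text{ GeV}^2$ and $-0.041^{+0.019}_{-0.018}\text{ GeV}^2$ of \cite{BW}. Only part of the shift is radiative, because our tree-level terms, our truncation and the running of $\lambda_{1,2}$ also differ. We have not repeated the error analysis. In particular, our calculation does not reduce the large uncertainty caused by $\xi_{10}$.

\subsection{Branching fractions}

Summing over spins gives\footnote{The interference term is printed with a factor 2 instead of 4 in the final width formulas of the arXiv versions of \cite{KW,BW}. The factor 4 also follows from their expressions in terms of the scalar and pseudoscalar amplitudes.}
\begin{align}
\mathrm{Br}(B^+\to p\Psi)={}&\tau_{B^\pm}|G|^2\,\frac{\lambda^{1/2}(m_B^2,m_p^2,m_\Psi^2)}{16\pi m_B^3}\nonumber\\
&\times\Big[\Big(F_R^2+\frac{m_\Psi^2}{m_p^2}\widetilde F_L^2\Big)(m_B^2-m_p^2-m_\Psi^2)+4m_\Psi^2F_R\widetilde F_L\Big].
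\end{align}
Here $\lambda$ is the K\"all\'en function and the form factors are taken at $q^2=m_\Psi^2$. At the reference point $m_\Psi=0$, the $\mathcal O(\alpha_s)$ terms of table \ref{tab} raise the branching fraction by about $35\%$ in the $(d)$-model and $30\%$ in the $(b)$-model, at fixed $G(3\text{ GeV})$.

The physical range begins at $m_\Psi\simeq m_p$, that is, at $q^2\simeq0.04\,m^2$. For such masses, \eqref{eq:LCSR} and \eqref{eq:Rd}--\eqref{eq:Ltb} apply directly. Large masses require the $z$-expansion used in \cite{KW,BW}. We have not evaluated the mass dependence or $\widetilde F_L$ numerically.

\section{Conclusion}\label{sec:concl}

We have extended the light-cone sum rules for $B^+\to p\Psi$ to next-to-leading order in $\alpha_s$, for the twist-three and three-particle twist-four contributions in both models. The result is expressed through one- and two-fold integrals of elementary functions and holds for arbitrary DAs. It reproduces the known running of the lowest DA moments and satisfies crossing relations for its finite parts.

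The form factors are now defined in a definite renormalization scheme, and their radiative corrections at $q^2=0$ amount to about $15\%$. In the $(b)$-model, twist four is the first nonvanishing order of the tree-level expansion, and the loop-induced twist-three term is very small. The main open inputs are the shape of the twist-four DAs, the DAs with an additional gluon, and the $\mathcal O(\alpha_s)$ correction to twist five.

\appendix
\section{Nucleon distribution amplitudes}\label{app:DA}

We use the decomposition of $4\langle0|\epsilon^{ijk}u^i_\alpha u^j_\beta d^k_\gamma|p(P)\rangle$ into the 24 functions $\mathcal S_i,\mathcal P_i,\mathcal V_i,\mathcal A_i,\mathcal T_i$ of \cite{BFMS}, as reproduced in appendix A of \cite{BW}. The functions $\mathcal V_1$, $\mathcal A_1$ and $\mathcal T_1$ are understood to include their $x^2$ corrections.

At tree level, the Dirac equation for $u(x)$ turns the numerator of the $b$ propagator into $\Gamma$, up to terms with the gluon field strength. Note that $P_R\Gamma=mP_R+\Qs P_L$. By \eqref{eq:ops}, a structure $(\Lambda C)_{\alpha\beta}w_\gamma$ in the matrix element contributes
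\begin{equation}
m\,\mathrm{tr}(P_R\Gamma\Lambda)\,P_Rw\quad\text{to }\Pi^{(d)},\qquad m\,P_R\Gamma\Lambda P_Rw\quad\text{to }\Pi^{(b)},
\label{eq:trace}
\end{equation}
multiplied by the scalar propagator. Summing over all structures gives
\begin{align}
\mathcal M^{(d)}=\frac m2\Big\{&mm_p(\mathcal S_1+\mathcal P_1)u_{p,R}+mm_p^2(\mathcal P_2-\mathcal S_2)\xs u_{p,L}+m_p(\mathcal A_3-\mathcal V_3)\Qs u_{p,L}\nonumber\\
&+P\!\cdot\!Q\,\big[(\mathcal V_1+\mathcal A_1)u_{p,R}+m_p(\mathcal A_2-\mathcal V_2)\xs u_{p,L}\big]\nonumber\\
&+m_p^2\big[(\mathcal V_4+\mathcal A_4)\,Q\!\cdot\!x+(\mathcal V_5+\mathcal A_5)(Q\!\cdot\!x-\Qs\xs)\big]u_{p,R}\nonumber\\
&+m_p^3(\mathcal A_6-\mathcal V_6)\,Q\!\cdot\!x\;\xs u_{p,L}\Big\},\label{eq:Md}\\
\mathcal M^{(b)}=mm_p\Big\{&m\big(a_Ru_{p,R}+m_pb_R\xs u_{p,L}\big)+\Qs\big(a_Lu_{p,L}+m_pb_L\xs u_{p,R}\big)\Big\},
\end{align}
where
\begin{align}
4a_R&=\mathcal S_1+\mathcal P_1-3\mathcal T_1+P\!\cdot\!x\,(\mathcal T_2+5\mathcal T_4)+12\mathcal T_3+3m_p^2x^2\mathcal T_8,\nonumber\\
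4b_R&=\mathcal P_2-\mathcal S_2-\mathcal T_2-2\mathcal T_4-3\mathcal T_5+P\!\cdot\!x\,\mathcal T_6-12\mathcal T_7,\nonumber\\
4a_L&=\mathcal V_1+\mathcal A_1+2P\!\cdot\!x\,(\mathcal A_2-\mathcal V_2)+4(\mathcal A_3-\mathcal V_3)+m_p^2x^2(\mathcal A_6-\mathcal V_6),\nonumber\\
4b_L&=\mathcal V_2-\mathcal A_2+\mathcal V_4+\mathcal A_4-3(\mathcal V_5+\mathcal A_5).
\end{align}
The tree-level correlation function through twist six is $\int\mathcal D\alpha\,\mathcal M\,(m^2-K^2)^{-1}$ with $K=Q-\alpha_1P$. In this expression $x^\rho\to-i\partial/\partial K_\rho$ acts on the propagator, and a DA divided by $P\cdot x$ is replaced by $i$ times its integral from $0$ to $\alpha_1$.

On the light cone, the relations of \cite{BFMS} between the invariant functions and the DAs give
\begin{align}
4a_R&=S_1+P_1-3T_1+\tfrac12(T_1+T_2-2T_3)+\tfrac52(T_1-T_2-2T_7)+6T_7\nonumber\\
&=S_1+P_1-2T_2-T_3+T_7,\label{eq:T1}\\
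4a_L&=(V_2+A_2)-(V_3-A_3).
\end{align}
The twist-three DAs cancel in both. Now take $x$ light-like in the plane of $P$ and $Q$, and drop terms of order $m_p^2$. Then \eqref{eq:Md} becomes
\[
\frac m4\Big\{\big[\Delta(V_1+A_1)+2mm_p(S_1+P_1)\big]u_{p,R}+m_p(V_2+A_2-V_1-A_1)\,\slashed q\,u_{p,L}\Big\}.
\]
These Dirac projections hold for arbitrary quark positions on the light ray. Comparing them with \eqref{eq:proj} and \eqref{eq:dict} applied to $T_0$ yields \eqref{eq:DAs}.

In the $(d)$-model, our terms $S_1+P_1$ and $V_3-A_3$ have the opposite sign, relative to $V_1+A_1$, to those printed in the arXiv version of \cite{BW}. The corresponding signs in the $(b)$-model agree. Equation \eqref{eq:trace} with $\Lambda=1$ or $\gamma_5$ settles the matter for $S_1+P_1$: its contribution to $\Pi^{(d)}$ must be $+2$ times that to $\Pi^{(b)}$, whereas the printed ratio is $-2$.

The twist-five term of table \ref{tab} follows from
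\[
a_L+2P\!\cdot\!x\,b_L=\tfrac14(V_5+A_5-V_4+A_4)\equiv a_5 .
\]
At $q^2=0$, one integration by parts gives the contribution $mm_p^2\int\mathcal D\alpha\,a_5/D_1$ to $\Pi_R^{(b)}$. For the DAs of \cite{BW} with $\eta_{10}=\eta_{11}=0$, the $\lambda_1$ part of $a_5$ is $\lambda_1(1-\alpha_1)^2$. The $\lambda_1$ part of \eqref{eq:Md} is half that of $\mathcal M^{(b)}$.

\section{Form factors at $q^2=0$}\label{app:FF}

For the DAs \eqref{eq:model}, each row of table \ref{tab} contributes
\begin{equation}
\mathcal N\Big(\frac{Q^2}{m^2}\Big)^{\nu}\int_0^1\Md\alpha\,\frac{\rho_0+2a\rho_1}{m^2-tQ^2},\qquad t=1-\alpha,
\end{equation}
to $\Pi_R$, from which \eqref{eq:num} follows.

The densities are obtained by inserting \eqref{eq:model} into \eqref{eq:Rd} and \eqref{eq:Rb}. For $m=1$, the coefficients of $s^n$ in $h_k$ and $J$ are $1/(n+k+1)$ and $L+2\sum_{i=1}^n1/i+1/(n+1)$. The expansion in $Q^2$ thus gives the moments $\int\Md\alpha\,t^n\rho_1$ in terms of harmonic sums, which invert to logarithms and $\mathrm{Li}_2$. For the terms $\av{\cdot}_0/D_1$ it is quicker to take the discontinuity directly. With
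\begin{equation}
\Lambda_\alpha=\ln\frac\alpha t,\qquad\Theta=\frac{2\pi^2}3-2\ln^2\alpha-4\,\mathrm{Li}_2(\alpha)-4\alpha\Lambda_\alpha,\qquad z_m=3L+4,
\end{equation}
and a superscript denoting the row, we find
\begin{align}
\rho_0^{(1)}&=20\alpha t^3,\qquad\rho_0^{(2)}=20\alpha t^3(1-3\alpha),\qquad\rho_0^{(3)}=0,\nonumber\\
\rho_0^{(4)}&=12\alpha t^2,\qquad\rho_0^{(5)}=t^2(1-4\alpha),\qquad\rho_0^{(6)}=t^3,\\[2mm]
\rho_1^{(1)}&=\rho_0^{(1)}\big(\Theta-\tfrac{28}3\Lambda_\alpha+2L\big)+\alpha\big(\tfrac{2555}9t^3-85t^2-45t-\tfrac{25}3\big)+20z_mt^3(7-9t),\\[1mm]
\rho_1^{(2)}&=\rho_0^{(2)}\big(\Theta-\tfrac{40}3\Lambda_\alpha+4L\big)+\alpha\big(\tfrac{3947}3t^4-\tfrac{11254}9t^3+94t^2+24t+\tfrac73\big)\nonumber\\
&\quad-20z_mt^3(14-45t+33t^2),\\[1mm]
\rho_1^{(3)}&=140\,\alpha t^2(\alpha-t^2),\\[1mm]
\rho_1^{(4)}&=\rho_0^{(4)}(\Theta-10\Lambda_\alpha)-2\alpha^2(4+5t)\ln\alpha-2t^2(6-5t)\ln t\nonumber\\
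&\quad+\alpha(73t^2-52t-12)+24z_mt^2(3-4t),\\[1mm]
\rho_1^{(5)}&=\rho_0^{(5)}\Theta+\big(36\alpha t^2-\tfrac{16}3t^3\big)\Lambda_\alpha+\big(6\alpha-2+\tfrac32\alpha^2t\big)\ln\alpha+\tfrac32t^2(2-t)\ln t\nonumber\\
&\quad+\tfrac{889}{36}t^3-\tfrac{497}{12}t^2+\tfrac{43}3t+1+z_m\big[32t^3-18t^2-2\delta(\alpha)\big].
\end{align}
The $\delta$ function lies entirely inside the integration range.

As a check, we computed the first three moments at $L=0$ both from these densities and from a direct Taylor expansion of the kernels. Both methods give the following values of $\int_0^1\Md\alpha\,t^n\rho_1$:
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}\hline
row&1&2&3&4&5\\\hline\hline
$n=0$&$1/2$&$0$&$0$&$0$&$0$\\
$n=1$&$-2/3$&$-2/63$&$-1$&$-43/60$&$-69/80$\\
$n=2$&$-58/21$&$-409/1008$&$-7/6$&$-847/360$&$-47/32$\\\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{EEN} G.~Elor, M.~Escudero and A.~Nelson, Phys.\ Rev.\ D 99 (2019) 035031, arXiv:1810.00880.
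\bibitem{AEE} G.~Alonso-\'Alvarez, G.~Elor and M.~Escudero, Phys.\ Rev.\ D 104 (2021) 035028, arXiv:2101.02706.
\bibitem{KW} A.~Khodjamirian and M.~Wald, \emph{$B$-meson decay into a proton and dark antibaryon from QCD light-cone sum rules}, arXiv:2206.11601.
\bibitem{EG} G.~Elor and A.~W.~M.~Guerrera, JHEP 02 (2023) 100, arXiv:2211.10553.
\bibitem{BW} A.~Boushmelev and M.~Wald, \emph{Higher twist corrections to $B$-meson decays into a proton and dark antibaryon from QCD light-cone sum rules}, arXiv:2311.13482.
\bibitem{BKM} A.~Biswas, A.~Khodjamirian and A.~Mohamed, \emph{Light-cone sum rules with $B$-meson distribution amplitudes for the $B\to p$ form factors in $B$-mesogenesis models}, arXiv:2603.01723.
\bibitem{LXL} H.-B.~Liu, Y.~Xing and B.~Luo, \emph{$B$ meson semi-invisible decays via perturbative QCD}, arXiv:2606.07776.
\bibitem{KRWY} A.~Khodjamirian, R.~R\"uckl, S.~Weinzierl and O.~Yakovlev, Phys.\ Lett.\ B 410 (1997) 275.
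\bibitem{BBB} E.~Bagan, P.~Ball and V.~M.~Braun, Phys.\ Lett.\ B 417 (1998) 154.
\bibitem{DKMMO} G.~Duplan\v ci\'c, A.~Khodjamirian, T.~Mannel, B.~Meli\'c and N.~Offen, JHEP 04 (2008) 014.
\bibitem{PP} K.~Passek-Kumeri\v cki and G.~Peters, Phys.\ Rev.\ D 78 (2008) 033009, arXiv:0805.1758.
\bibitem{ABO} I.~V.~Anikin, V.~M.~Braun and N.~Offen, Phys.\ Rev.\ D 88 (2013) 114021, arXiv:1310.1375.
\bibitem{KM} S.~Kr\"ankl and A.~Manashov, \emph{Two-loop renormalization of three-quark operators in QCD}, arXiv:1107.3718.
\bibitem{RQCD} G.~S.~Bali et al.\ (RQCD), Eur.\ Phys.\ J.\ A 55 (2019) 116, arXiv:1903.12590; for an update see arXiv:2411.19091.
\bibitem{BFMS} V.~M.~Braun, R.~J.~Fries, N.~Mahnke and E.~Stein, Nucl.\ Phys.\ B 589 (2000) 381, hep-ph/0007279.
\bibitem{BMR} V.~M.~Braun, A.~N.~Manashov and J.~Rohrwild, \emph{Baryon operators of higher twist in QCD and nucleon distribution amplitudes}, arXiv:0806.2531.
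\end{thebibliography}
\end{document}
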